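\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Greedy Information Provision: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An advisor commits to a rule for disclosing information about a Markov chain, in order to make an investor invest as often as possible. Renault, Solan and Vieille proved that the greedy rule is optimal when there are two states, and gave three further optimality theorems for renewal chains. We give short proofs of all four theorems. The first follows from a slope estimate. The other three follow from a single statement, proved by comparing waiting times until the first investment. This statement also extends their three-state theorem to any number of states.
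\end{abstract}

\section{Introduction}

An advisor who reveals part of what he knows may persuade an investor today, but he then has less to reveal tomorrow. Renault, Solan and Vieille (2014, 2017), henceforth RSV, study this tension when the state follows a Markov chain and the advisor is paid for each round of investment. They ask when the advisor can afford to be \emph{greedy}, that is, to maximize the probability of investment in the current round and disclose nothing more.

Their answer has four parts. With two states, the greedy strategy is always optimal. For renewal chains, it is optimal from the invariant distribution, it is eventually optimal from any distribution, and with three states it is optimal from every distribution under a condition on the invariant one. RSV prove these results separately. The two-state proof goes through four cases, and the three-state proof triangulates the simplex and establishes seven claims about the greedy payoff.\footnote{Comparisons of proofs refer to the 2014 arXiv version of RSV. We have not consulted the text of the journal version.}

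We prove all four results from scratch, using two ideas. With two states, the greedy payoff is steepest on the noninvestment region, and its optimality follows at once, whatever the transition matrix. For renewal chains, we pool the posterior beliefs at which the first investment may occur, and apply one linear map to the pool. This shows that the greedy strategy reaches the first investment fastest, in the discounted sense. The outcome is a sufficient condition for optimality, valid for any number of states, from which the three theorems on renewal chains follow in a few lines each.

The model builds on Aumann and Maschler (1995) and Kamenica and Gentzkow (2011), and is close to that of Ely (2017). We keep several ideas of RSV, and reprove what we need: the use of concavity, the description of the greedy splitting by a cutoff, and the round-by-round payoff bound on a stable set of beliefs. Lehrer and Shaiderman (2026) study related bounds for general payoffs. The linear map we use is the usual dual solution of a fractional knapsack problem; see Kolotilin (2018) for duality in persuasion. Arieli, Babichenko, Shaiderman and Shi (2024) keep track of the mass that has not yet been persuaded, as we do, in a model with irreversible adoption. Ashkenazi-Golan, Hern\'andez, Neeman and Solan (2023) compare discounted hitting times in a two-state model in continuous time. To our knowledge, the slope argument of Section~\ref{sec-two}, the pooling argument of Section~\ref{sec-wait} and Theorem~\ref{th-main} are new.

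\section{Model and Main Results}

\subsection{Model}

The state follows an irreducible Markov chain on a finite set $\Omega$, with transition matrix $M$ and invariant distribution $m$. Investing in state $\omega$ pays the investor $r(\omega)$. He invests when his belief lies in
\[I:=\{p\in\Delta(\Omega):\langle p,r\rangle\ge0\}.\]
We write $J:=\Delta(\Omega)\setminus I$ and $\calF:=\{p\in\Delta(\Omega):\langle p,r\rangle=0\}$. We assume that $I$ and $J$ are nonempty, since otherwise all strategies are optimal.

The investor enters round $n$ with a belief $p_n$. Given the history, the advisor selects a \emph{splitting}, that is, an element of the set $\calS(p_n)$ of distributions over $\Delta(\Omega)$ with mean $p_n$. The posterior $q_n$ is drawn from it, and the next belief is $p_{n+1}=\phi(q_n):=q_nM$. The advisor is \emph{silent} if $q_n=p_n$ with probability one. His payoff is
\[(1-\delta)\sum_{n\ge1}\delta^{n-1}\prob(q_n\in I),\]
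where $\delta\in[0,1)$, and $V(p_1)$ is the supremum of this payoff over all strategies.

For $x\in\dR_+^\Omega$, let $|x|:=\sum_\omega x(\omega)$. A \emph{decomposition} of a belief $p$ is a way of writing $p=x+z$ with $x,z\in\dR^\Omega_+$ and $\langle x,r\rangle\ge0$. It is \emph{greedy} if $|x|$ is maximal. The \emph{greedy strategy} $\sigma_*$ picks a greedy decomposition at each $p$, and induces the posteriors $x/|x|$ and $z/|z|$ with probabilities $|x|$ and $|z|$. In particular, it is silent on $I$. If there are several greedy decompositions, any selection will do. We write $\gamma(p)$ for the payoff of $\sigma_*$ from the initial belief $p$.

The chain is a \emph{renewal chain} if, for some $\lambda\in[0,1)$,
\[\phi(q)=\lambda q+(1-\lambda)m\quad\mbox{for all }q\in\Delta(\Omega).\]

\subsection{Main Results}

The first four statements are the theorems of RSV.

\begin{theorem}\label{th1}
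With two states, $\sigma_*$ is optimal from every initial belief.
\end{theorem}

\begin{theorem}\label{th2}
For every renewal chain, $\sigma_*$ is optimal from $p_1=m$.
\end{theorem}

\begin{theorem}\label{th3}
For every renewal chain and every initial belief, some optimal strategy follows $\sigma_*$ from an a.s.\ finite stopping time on.
\end{theorem}

\begin{theorem}\label{th4}
Consider a renewal chain with three states, and let $C$ be a state with the lowest payoff. Suppose that $C$ is the only state with a negative payoff, or that there are two such states and $m$ lies in $I$ or in the triangle spanned by $C$ and $\calF$. Then $\sigma_*$ is optimal from every initial belief.
\end{theorem}

The last three are consequences of one result. For $c>0$, define the linear maps
\[L_c(p):=\sum_{\omega:\,r(\omega)\ge-c}p(\omega)r(\omega),\qquad
L^\circ_c(p):=\sum_{\omega:\,r(\omega)>-c}p(\omega)r(\omega).\]
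For $p\ge0$, both are nonincreasing in $c$, and $L_c^\circ(p)\ge L_c(p)\ge\langle p,r\rangle$.

\begin{theorem}\label{th-main}
Consider a renewal chain, and let $\kappa>0$ satisfy $L^\circ_\kappa(m)\ge0$.
\begin{itemize}
\item[(i)] If $r\ge-\kappa$ on $\Omega$, then $\sigma_*$ is optimal from every initial belief.
\item[(ii)] If $L_\kappa(m)\le0$, then $\sigma_*$ is optimal from every initial belief in the half-space $H:=\{p\in\Delta(\Omega):L_\kappa(p)\le0\}$.
\end{itemize}
\end{theorem}

Part (i) says that $\sigma_*$ is optimal everywhere if, under $m$, the investor would be willing to invest once the worst states are ruled out. This covers all renewal chains with $m\in I$. The half-space in part (ii) contains the polytope on which RSV prove optimality in their Section~6. Some restriction on the initial belief is needed in general, by the counterexample in their Section~5.

\section{Preparations}

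\subsection{Dynamic programming}

The following facts are standard, and hold for every chain.

\begin{lemma}\label{lem-dp}
\begin{itemize}
\item[(a)] If $f$ is bounded, concave and upper semicontinuous (u.s.c.), and $f\ge(1-\delta)\one_I+\delta f\circ\phi$, then $f\ge V$.
\item[(b)] There is a stationary strategy $\sigma_0$, optimal from every initial belief, that is silent on $I$ and splits each $p\in J$ into posteriors in $\calF\cup J$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Under any strategy, Jensen's inequality gives
\[\E[f(p_n)]\ge\E[f(q_n)]\ge(1-\delta)\prob(q_n\in I)+\delta\E[f(p_{n+1})].\]
Multiply by $\delta^{n-1}$ and sum over $n$.

(b) The set of pairs $(p,\mu)$ with $\mu\in\calS(p)$ is convex and weak-$*$ compact, and $I$ is closed. Hence the right-hand side of
\[f(p)=\max_{\mu\in\calS(p)}\E_\mu\left[(1-\delta)\one_I(q)+\delta f(\phi(q))\right]\]
defines a $\delta$-contraction on the bounded concave u.s.c.\ functions, the maximum being attained. Let $f$ be its fixed point. By (a), $f\ge V$.

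At $p\in I$, silence is a maximizer, by Jensen's inequality. At $p\in J$, take a maximizer, and replace the posteriors in $I$ by their mean $q_I\in I$ and those in $J$ by their mean $q_J\in J$. If $q_I$ has positive weight, move it towards $p$ until it meets $\calF$, keeping $q_J$ fixed. Neither operation lowers the probability of $I$. By concavity, neither lowers $\E_\mu[f\circ\phi]$. The stationary strategy that uses these maximizers has the required form and yields $f$.
\end{proof}

\subsection{The greedy strategy}

Call $c>0$ a \emph{cutoff} for $p$ if $L^\circ_c(p)\ge0\ge L_c(p)$. The step function $c\mapsto L_c(p)$ is right-continuous, with left limits $L_c^\circ(p)$. Therefore, for $0<a\le b$,
\begin{equation}\label{eq-cut}
L_a^\circ(p)\ge0\ge L_b(p)\quad\Longrightarrow\quad p\mbox{ has a cutoff in }[a,b],
\end{equation}
namely the least $c\in[a,b]$ with $L_c(p)\le0$. The condition $L_a^\circ(p)\ge0$ always holds for small $a$. In particular, every $p\in J$ has a cutoff.

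Our main tool is the linear map
\[D_c(x):=\sum_{\omega\in\Omega}x(\omega)\min\{1,-r(\omega)/c\}.\]
For $x,z\in\dR_+^\Omega$ with $\langle x,r\rangle\ge0$, we have
\begin{equation}\label{eq-dual}
D_c(x)\le0\qquad\mbox{and}\qquad D_c(z)\le|z|.
\end{equation}
Both inequalities are equalities if and only if
\begin{equation}\label{eq-tight}
\langle x,r\rangle=0,\qquad r\ge-c\ \mbox{ on }\operatorname{supp}x,\qquad r\le-c\ \mbox{ on }\operatorname{supp}z.
\end{equation}

\begin{lemma}\label{lem-greedy}
A decomposition that satisfies (\ref{eq-tight}) for some $c>0$ is greedy. If $c$ is a cutoff for $p$, every greedy decomposition of $p$ satisfies (\ref{eq-tight}).
\end{lemma}

\begin{proof}
By (\ref{eq-dual}), every decomposition of $p$ has $|z|\ge D_c(p)$, with equality exactly when (\ref{eq-tight}) holds. If $c$ is a cutoff, equality can be achieved: put in $x$ all the mass of the states with $r>-c$, and the fraction of the mass of the states with $r=-c$ that makes $\langle x,r\rangle=0$.
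\end{proof}

\section{The two-state case: proof of Theorem \ref{th1}}\label{sec-two}

Identify a belief with the probability of the better state, so that $I=[p_*,1]$ with $p_*>0$. The map $\phi$ is affine from $[0,1]$ to itself, hence $1$-Lipschitz. The greedy strategy splits each $p<p_*$ between $0$ and $p_*$. Thus, setting $W:=\delta\gamma\circ\phi$,
\[\gamma=\ell\ \mbox{ on }[0,p_*],\qquad\gamma=1-\delta+W\ \mbox{ on }[p_*,1],\]
where $\ell$ is the affine function on $[0,1]$ with $\ell(0)=W(0)$ and $\ell(p_*)=1-\delta+W(p_*)$. Let $\alpha$ be its slope.

We first show that $\gamma$ is $|\alpha|$-Lipschitz. Let
\[K:=\sup_{p,q}\big(|\gamma(p)-\gamma(q)|-|\alpha|\,|p-q|\big)\in[0,1].\]
The expression in parentheses is $0$ for $p,q\le p_*$. It is at most $\delta K$ for $p,q\ge p_*$, since then $|\gamma(p)-\gamma(q)|\le\delta(K+|\alpha|\,|p-q|)$. By the triangle inequality through $p_*$, it is at most $\delta K$ for all $p,q$. Hence $K=0$.

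So $W$ is $|\alpha|$-Lipschitz too, and
\[\alpha p_*=1-\delta+W(p_*)-W(0)>-|\alpha|p_*.\]
This forces $\alpha>0$, so that \emph{$\ell-W$ is nondecreasing}. Since $\ell-W$ equals $0$ at $0$ and $1-\delta$ at $p_*$, we obtain\footnote{RSV infer the inequality $\gamma\ge W$ on $[0,p_*]$ from the convexity of $\gamma-W$ and its values at the endpoints. These alone give no lower bound. The slope estimate supplies one.}
\[\gamma\ge(1-\delta)\one_I+\delta\gamma\circ\phi\qquad\mbox{and}\qquad
\gamma=\min\{\ell,\ 1-\delta+\delta\gamma\circ\phi\}.\]
The second relation makes $\gamma$ the fixed point of a contraction that preserves concavity, so $\gamma$ is concave. The first relation and Lemma~\ref{lem-dp}(a) then give $\gamma\ge V$.\ \rule{0.5em}{0.5em}

\section{Renewal chains: proof of Theorem \ref{th-main}}

In Sections~\ref{sec-wait} and~\ref{sec-i} we work under the assumptions of part (i):
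\[r\ge-\kappa\qquad\mbox{and}\qquad L_\kappa^\circ(m)\ge0.\]
Note that $L_\kappa=\langle\cdot,r\rangle$ in this case.

\subsection{The first investment}\label{sec-wait}

Let $\tau:=\inf\{n\ge1:q_n\in I\}$, with the conventions $\delta^\infty=0$ and $0^0=1$.

\begin{lemma}\label{lem-wait}
From every $p_1\in J$, the greedy strategy maximizes $\E[\delta^{\tau-1}]$.
\end{lemma}

\begin{proof}
Fix a strategy, and set
\[x_n:=\E[q_n\one_{\{\tau=n\}}],\qquad z_n:=\E[q_n\one_{\{\tau>n\}}],\qquad s_n:=|z_n|=\prob(\tau>n).\]
Let $S_0:=0$ and $S_n:=\lambda S_{n-1}+s_n$. Stars denote the same quantities under $\sigma_*$. Since
\[1-\E[\delta^{\tau-1}]=(1-\delta)\sum_{n\ge1}\delta^{n-1}s_n=(1-\delta)(1-\lambda\delta)\sum_{n\ge1}\delta^{n-1}S_n,\]
it is enough to prove that $S_n\ge S_n^*$ for all $n$.

\medskip
\underline{Step 1}. A lower bound for every strategy.

We have $x_1+z_1=p_1$ and $x_{n+1}+z_{n+1}=\lambda z_n+(1-\lambda)s_nm$. By induction,
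\[z_n+\sum_{j=1}^n\lambda^{n-j}x_j=\lambda^{n-1}p_1+(1-\lambda)S_{n-1}m.\]
Each $x_j$ satisfies $\langle x_j,r\rangle\ge0$. Apply $D_c$, use (\ref{eq-dual}), and add $\lambda S_{n-1}$ to both sides. For every $c>0$ this gives
\begin{equation}\label{eq-key}
S_n\ge\lambda^{n-1}D_c(p_1)+a_cS_{n-1},\qquad\mbox{where }a_c:=\lambda+(1-\lambda)D_c(m).
\end{equation}

\underline{Step 2}. If $s_n^*>0$, then $\sigma_*$ achieves equality in (\ref{eq-key}) for some $c$.

Under $\sigma_*$, a single history has no investment in the first $n$ rounds. Its beliefs $p_1,\dots,p_n$ lie in $J$, and $x_j^*+z_j^*$ is a positive multiple of a greedy decomposition of $p_j$. We claim that these beliefs have cutoffs $c_1\le\dots\le c_n\le\kappa$.

By (\ref{eq-cut}), $p_1$ has a cutoff $c_1\le\kappa$. Given $c_j$ with $j<n$, Lemma~\ref{lem-greedy} yields $L^\circ_{c_j}(z_j^*)=0$. Also $L^\circ_{c_j}(m)\ge L^\circ_\kappa(m)\ge0$. As $p_{j+1}$ is a convex combination of $z_j^*/|z_j^*|$ and $m$, we get $L^\circ_{c_j}(p_{j+1})\ge0>L_\kappa(p_{j+1})$. So (\ref{eq-cut}) provides $c_{j+1}\in[c_j,\kappa]$, which proves the claim.

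Take $c:=c_n$. By Lemma~\ref{lem-greedy}, for all $j\le n$ we have $\langle x_j^*,r\rangle=0$ and $r\ge-c_j\ge-c$ on $\operatorname{supp}x_j^*$, hence $D_c(x_j^*)=0$. The same lemma gives $D_c(z_n^*)=s_n^*$. Thus (\ref{eq-key}) is an equality. Moreover, if $n\ge2$ then $a_c>0$, because
\[0<s_n^*=D_c(x_n^*+z_n^*)=\lambda D_c(z^*_{n-1})+(1-\lambda)s^*_{n-1}D_c(m)\le a_cs^*_{n-1}.\]

\underline{Step 3}. Induction on $n$.

Assume that $S_{n-1}\ge S^*_{n-1}$. If $s_n^*=0$, then $S_n\ge\lambda S_{n-1}\ge\lambda S^*_{n-1}=S_n^*$. Otherwise, Steps 1 and 2 give $S_n-S_n^*\ge a_c(S_{n-1}-S^*_{n-1})$. The right-hand side is zero for $n=1$ and nonnegative for $n\ge2$.
\end{proof}

\subsection{Proof of part (i)}\label{sec-i}

Let $T:=I$ if $m\in I$, and $T:=\calF$ if $m\in J$. We first check that, for some constant $v\ge0$,
\begin{equation}\label{eq-target}
\gamma=V=v\quad\mbox{on }T.
\end{equation}
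If $m\in I$, then $\phi(I)\subseteq I$, and (\ref{eq-target}) holds with $v=1$.

Let $m\in J$ and $p_1\in\calF$. Here $D_\kappa=-\langle\cdot,r\rangle/\kappa$, and $\one_J\ge D_\kappa$ by (\ref{eq-dual}). So under every strategy
\[\prob(q_n\in J)\ge\E[D_\kappa(q_n)]=D_\kappa(\phi^{n-1}(p_1))=(1-\lambda^{n-1})D_\kappa(m),\]
a bound that does not depend on $p_1$. The beliefs with cutoff $\kappa$ form a convex set, which contains $m$, $\calF$, and the beliefs carried by $\{r=-\kappa\}$. By Lemma~\ref{lem-greedy}, $\sigma_*$ splits each belief of this set into posteriors of the last two kinds. Under $\sigma_*$ the belief therefore never leaves the set, and $\one_J(q_n)=D_\kappa(q_n)$ for all $n$. So $\sigma_*$ attains the bound in every round, and (\ref{eq-target}) follows.

Now let $p_1\in J$, and let $\sigma_0$ be as in Lemma~\ref{lem-dp}(b). Under both $\sigma_0$ and $\sigma_*$, we have $q_\tau\in T$ whenever $\tau<\infty$. This is clear if $m\in I$. If $m\in J$, then $\phi(J)\subseteq J$, so $p_\tau\in J$, and both strategies split $p_\tau$ into posteriors in $\calF\cup J$. Both strategies are stationary and silent on $T$, so their payoffs from round $\tau$ on are $V(q_\tau)$ and $\gamma(q_\tau)$, respectively. By (\ref{eq-target}) and Lemma~\ref{lem-wait},
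\[V(p_1)=v\,\E_{\sigma_0}[\delta^{\tau-1}]\le v\,\E_{\sigma_*}[\delta^{\tau-1}]=\gamma(p_1).\]
Finally, from $p_1\in I$ both strategies are silent until the belief enters $J$, if it ever does. Hence $\gamma=V$ on $I$ as well.\ \rule{0.5em}{0.5em}

\subsection{Proof of part (ii)}

Replace $r$ by $\tilde r:=\max\{r,-\kappa\}$. This enlarges the investment region, so the new value satisfies $\tilde V\ge V$. It leaves $L_\kappa^\circ$ unchanged, so part (i) applies to $\tilde r$.

By (\ref{eq-cut}), each $p\in H$ has a cutoff $c\le\kappa$ for $r$. The decomposition $p=x+z$ used by $\sigma_*$ then satisfies (\ref{eq-tight}) for $r$, and hence for $\tilde r$. It is therefore greedy for $\tilde r$, and it induces the same investment decisions in the two problems. Moreover $L_\kappa(x)=0\ge L_\kappa(z)$, so the posteriors lie in $H$, and $\phi(H)\subseteq H$ because $m\in H$. Starting in $H$, the strategy $\sigma_*$ thus plays as a greedy strategy for $\tilde r$, with the same payoff. By part (i), $\gamma=\tilde V\ge V$ on $H$.\ \rule{0.5em}{0.5em}

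\section{Consequences: proofs of Theorems \ref{th2}, \ref{th3} and \ref{th4}}

\begin{proof}[Proof of Theorems \ref{th2} and \ref{th3}]
If $m\in I$, Theorem~\ref{th-main}(i) applies with any large $\kappa$, so $\sigma_*$ is optimal from every initial belief.

If $m\in J$, let $\kappa$ be the least $c>0$ with $L_c(m)<0$. Then $L_\kappa^\circ(m)\ge0$, so $\sigma_*$ is optimal on $H$ by Theorem~\ref{th-main}(ii). Since $m\in H$, this proves Theorem~\ref{th2}.

Let $\theta:=\inf\{n\ge1:p_n\in H\}$. It is optimal to follow $\sigma_0$ before round $\theta$ and $\sigma_*$ from then on. On the event $\{\theta>n\}$, under any strategy,
\[\E[L_\kappa(p_{n+1})-L_\kappa(p_n)\mid p_1,\dots,p_n]=(1-\lambda)\big(L_\kappa(m)-L_\kappa(p_n)\big)\le-\varepsilon,\]
where $\varepsilon:=(1-\lambda)|L_\kappa(m)|>0$. Since $|L_\kappa|\le\max|r|$ on $\Delta(\Omega)$, summing over $n$ gives
\[\varepsilon\sum_{n\ge1}\prob(\theta>n)\le2\max|r|.\]
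So $\theta$ is a.s.\ finite, and even has a finite mean.\footnote{Any optimal strategy can thus be switched to $\sigma_*$ at time $\theta$. It need not become greedy by itself: if $m$ is interior to $I$, the advisor can release a little harmless information forever.}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Let $\kappa:=-r(C)$, so that $r\ge-\kappa$. If $C$ is the only state with a negative payoff, then $L^\circ_\kappa\ge0$ on $\Delta(\Omega)$. Otherwise, note that $L^\circ_\kappa$ is nonnegative on $I$ and vanishes at $C$, so it is also nonnegative on the triangle spanned by $C$ and $\calF$. In each case $L_\kappa^\circ(m)\ge0$, and Theorem~\ref{th-main}(i) applies.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABSS} Arieli, I., Y. Babichenko, D. Shaiderman and X. Shi (2024). Persuading while learning. arXiv:2407.13964.

\bibitem{AHNS} Ashkenazi-Golan, G., P. Hern\'andez, Z. Neeman and E. Solan (2023). Markovian persuasion with two states. \emph{Games and Economic Behavior} 142, 292--314.

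\bibitem{AM} Aumann, R. J. and M. Maschler (1995). \emph{Repeated Games with Incomplete Information}. MIT Press.

\bibitem{Ely} Ely, J. C. (2017). Beeps. \emph{American Economic Review} 107, 31--53.

\bibitem{KG} Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.

\bibitem{Kol} Kolotilin, A. (2018). Optimal information disclosure: a linear programming approach. \emph{Theoretical Economics} 13, 607--635.

\bibitem{LS} Lehrer, E. and D. Shaiderman (2026). Markovian persuasion. \emph{Theoretical Economics} 21, 71--98.

\bibitem{RSV} Renault, J., E. Solan and N. Vieille (2014, 2017). Optimal dynamic information provision. arXiv:1407.5649; \emph{Games and Economic Behavior} 104, 329--349.

\end{thebibliography}

\end{document}
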